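\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cov}{\mathrm{cov}^{*}}
\newcommand{\half}{\mathfrak{c}_{1/2}}
\newcommand{\cid}{\mathfrak{c}_{\mathrm{id}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{All infinite compact groups need the same number of translates of a
compact nullset}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in ZFC, the least number of translates of a compact Haar nullset
that cover a nondiscrete locally compact group. For all $\sigma$-compact
groups, including the infinite profinite groups and the real line, it is one
and the same cardinal, which has a simple description in terms of slaloms.
This gives the optimal form of a theorem of Ab\'{e}rt and answers a question
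of Elekes and Stepr\={a}ns. We also show how small the covering set can be in
a profinite group, answering a question of Ab\'{e}rt.
\end{abstract}

For a nondiscrete locally compact Hausdorff group $G$, let $\cov(G)$ be the
least cardinality of a set $T$ such that $TX=G$ for some compact set $X$ of
Haar measure zero. Ab\'{e}rt \cite{Ab} proved that, consistently,
$\cov(G)<2^{\omega}$ for all infinite profinite groups $G$. We compute
$\cov(G)$ exactly, with no set-theoretic assumption.

Write $[b]=\{1,\ldots,b\}$. A \emph{slalom} in a product
$\prod_{n\geq1}\Omega_n$ of finite sets is a set $\prod_nS_n$ with
$S_n\subseteq\Omega_n$. For sequences $b$ and $h$, let $c(b,h)$ be the least
number of slaloms with $|S_n|\leq h(n)$ for all $n$ that cover
$\prod_n[b(n)]$. These cardinals were studied by Goldstern and Shelah
\cite{GS}. Put
\begin{equation*}
\half=\min\{c(b,b/2)\mid b(n)\geq2\text{ for all }n\},\qquad
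\cid=\sup_b c(b,\mathrm{id}),
\end{equation*}
where $\mathrm{id}(n)=n$. Diagonalization shows that $\half$ is uncountable,
and $b(n)=2n$ gives $\half\leq\cid$. It is known that $\cid$ is at most
$\mathrm{cof}(\mathcal{N})$, the cofinality of the null ideal, which is
consistently less than $2^{\omega}$ (see \cite{BJ,ET}).

\begin{theorem}
\label{exact}Let $G$ be a nondiscrete locally compact group and let $k(G)$ be
the least number of compact sets that cover $G$. Then
\begin{equation*}
\cov(G)=\max\{\half,k(G)\}.
\end{equation*}
In particular, $\cov(G)=\half$ for every infinite compact group and every
uncountable locally compact Polish group.
\end{theorem}

So the conclusion of Ab\'{e}rt's theorem holds if and only if
$\half<2^{\omega}$. If it holds for a single infinite profinite group, or for
the real line, then it holds for all of them.

Elekes and Stepr\={a}ns \cite{ES} proved
$\cov(\R)\leq\mathrm{cof}(\mathcal{N})$ and observed that the inequality is
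strict in the Laver model. They asked for the value of $\cov(\R)$, and whether
all uncountable locally compact Polish groups give the same cardinal
\cite[Questions 3.1 and 3.4]{ES}. Elekes and T\'{o}th \cite{ET} extended the
upper bound to Abelian groups and Lie groups, reduced the general case to the
profinite one settled in \cite{Ab}, and repeated the second question, also for
Abelian groups. They remark that $\mathrm{cof}(\mathcal{N})$ can be replaced by
a slalom invariant like $\cid$, but expect that this is not optimal either.
Recently Cie\'{s}lak \cite{Ci} estimated $\cov$ of the Cantor group by a slalom
number related to the Laver property. Theorem \ref{exact} gives the value and
shows that the second question has a positive answer.

The cardinal $\cid$ turns out to be the exact answer when $X$ is required to be
as small as possible. Let $G=N_0>N_1>\ldots$ be open normal subgroups of a
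profinite group and let $q_i=|G:N_i|$. As in \cite{Ab}, put
\begin{equation*}
\dim X=\liminf_i\frac{\log|XN_i/N_i|}{\log q_i}.
\end{equation*}
The set $X$ has \emph{Hausdorff dimension zero} if for every $s>0$ it can be
covered by cosets $x_jN_{i_j}$ with $\sum_jq_{i_j}^{-s}$ arbitrarily small.
Such a set has measure zero.

\begin{theorem}
\label{size}Let $G$ and $(N_i)$ be as above. If $\dim X<1$, then fewer than
$2^{\omega}$ translates of $X$ cannot cover $G$. On the other hand, the
following are equivalent for a cardinal $\kappa$.

\noindent a) $\kappa\geq\cid$.

\noindent b) For every sequence of positive reals $\eps_i\rightarrow0$ there is
a closed set $X\subseteq G$ such that $|XN_i/N_i|\leq q_i^{1-\eps_i}$ for all
large $i$, and at most $\kappa$ translates of $X$ cover $G$.

\noindent c) The same as b), with $X$ also of Hausdorff dimension zero.
\end{theorem}

The first assertion answers \cite[Question 2]{Ab}; its proof adapts the idea
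that Darji and Keleti \cite{DK} used on the real line. M\'{a}th\'{e} \cite{Ma}
covered the real line by $\mathrm{cof}(\mathcal{N})$ translates of a compact
set of Hausdorff dimension zero.

As in \cite{Ab}, ``$Y$ \emph{can be translated into} $X$'' means that
$gY\subseteq X$ for some group element $g$. The earlier proofs translate sets
with very few elements into a fixed small set. For Theorem \ref{exact} we have
to handle sets of positive density. This is done by the following statement
about finite groups.

\begin{theorem}
\label{finite}For every $\delta>0$ there is $\eps>0$ with the following
property. Let $\Omega$ be a non-empty finite set and let $\Gamma$ be a finite
group whose order is large enough in terms of $\delta$ and $|\Omega|$. Then
there are a set $B\subseteq\Gamma$ with $|B|\leq\delta|\Gamma|$ and a map
$\pi:\Gamma\rightarrow\Omega\times\Omega$ such that
\begin{equation*}
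\pi^{-1}(S\times S')\setminus B
\end{equation*}
can be translated into $B$ whenever $S,S'\subseteq\Omega$ have size at most
$\eps|\Omega|$.
\end{theorem}

It is essential that $\eps$ does not depend on $\Omega$. The points that
already lie in $B$ may be moved out of it by the translation, so in the
infinite group we will have to guess, at each level, whether to translate or
not. It will be enough to guess correctly once in each of a sequence of long
intervals, and $\half$ guesses achieve this.

We first work in the lattice $\Z^{\Omega}$, where $1_S$ denotes the indicator
vector of $S\subseteq\Omega$. The next lemma combines the asymmetry of the
simplex under sums and differences, as in \cite{HRY}, with a random covering in
the manner of Rogers \cite{Ro}.

\begin{lemma}
\label{simplex}Let $0<\eps<1$ and $\eta=\eps+6\eps\log(1/\eps)$. For every
non-empty finite set $\Omega$ there is a random pair $(D,\sigma)$, with
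$D\subseteq\Z^{\Omega}$ and $\sigma:\Z^{\Omega}\rightarrow\Omega$, such that

\noindent 1) $\Pr(z\in D)\leq\eta$ for every $z\in\Z^{\Omega}$;

\noindent 2) if $|S|\leq\eps|\Omega|$, $z\notin D$ and $\sigma(z)\in S$, then
$z+1_S\in D$.
\end{lemma}

\noindent\textbf{Proof. }Let $n=|\Omega|$ and $w=\lfloor\eps n\rfloor$. If
$w=0$, take $D=\emptyset$ and any $\sigma$. Otherwise put $r=nw$ and
\begin{align*}
\Delta&=\Big\{z\in\Z^{\Omega}\ \Big|\ z_j\geq0\text{ for all }j,\ \sum_jz_j\leq
r+w\Big\},\\
P_i&=\Big\{z\in\Z^{\Omega}\ \Big|\ z_i=-1,\ z_j\geq0\text{ for }j\neq i,\
\sum_{j\neq i}z_j\leq r\Big\}\qquad(i\in\Omega).
\end{align*}
Clearly
\begin{equation}
P_i+1_S\subseteq\Delta\quad\text{if }i\in S\text{ and }|S|\leq w.
\label{into}
\end{equation}
The $P_i$ are disjoint, so their union $P$ has size $n\binom{r+n-1}{n-1}$.
Hence
\begin{equation*}
|\Delta|=\binom{r+n}{n}\prod_{j=1}^{w}\Big(1+\frac{n}{r+j}\Big)
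\leq e\binom{r+n}{n}=\frac{e(w+1)}{n}|P|\leq6\eps|P|.
\end{equation*}

Let $C\subseteq\Z^{\Omega}$ contain each point independently with probability
$1-\eps^{1/|P|}$, which is at most $\log(1/\eps)/|P|$. Put
\begin{equation*}
D=(C+\Delta)\cup\big(\Z^{\Omega}\setminus(C+P)\big).
\end{equation*}
A given point lies outside $C+P$ with probability $\eps$, and it lies in
$C+\Delta$ with probability at most $6\eps\log(1/\eps)$. This gives 1). For
$z\in C+P$ choose $\sigma(z)$ so that $z\in C+P_{\sigma(z)}$, and define
$\sigma$ arbitrarily elsewhere. Then 2) follows from (\ref{into}). $\square$

\bigskip

The following fact is standard.

\begin{lemma}
\label{abelian}Given $M$ and $r$, every sufficiently large finite group has a
cyclic subgroup of order at least $M$ or a subgroup $(\Z/p\Z)^r$ for some prime
$p$.
\end{lemma}

\noindent\textbf{Proof. }Suppose that $\Gamma$ has neither. Then its Abelian
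subgroups are generated by fewer than $r$ elements of order less than $M$, so
they have order at most $M^r$. A maximal Abelian normal subgroup $A$ of a Sylow
subgroup $P$ is its own centralizer in $P$, so $|P|\leq|A|\cdot|A|!$. Only
primes below $M$ divide $|\Gamma|$, so $|\Gamma|$ is bounded. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{finite}. }Choose $\eps$ so that
$\eta\leq\delta/2$, and let $(D,\sigma)$ be given by Lemma \ref{simplex}. Let
$\mathcal{S}$ be the family of subsets of $\Omega$ of size at most
$\eps|\Omega|$.

If $B$ and $\pi$ work for a subgroup $H\leq\Gamma$ and $R$ is a set of right
coset representatives, then $BR$ and the map $hx\mapsto\pi(h)$ ($h\in H$,
$x\in R$) work for $\Gamma$. By Lemma \ref{abelian} it is therefore enough to
treat large cyclic groups and the groups
$(\Z/p\Z)^{\mathcal{S}\times\mathcal{S}}$.

Let $\Gamma=\Z/M\Z$, identified with $\{0,\ldots,M-1\}$, and let
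$\Omega=\{0,\ldots,n-1\}$. Fix an integer $L\geq\max\{2,4n/\delta\}$ and assume
$M\geq4L^n/\delta$. Let $\alpha(\gamma)\in\Z^{\Omega}$ be the vector whose
$i$-th entry is the digit of $L^i$ in the base $L$ expansion of $\gamma$. Let
$B_0$ consist of those $\gamma$ for which $\gamma\geq M-L^n$ or some entry of
$\alpha(\gamma)$ equals $L-1$. Then
\begin{equation*}
|B_0|\leq L^n+nM/L\leq\delta M/2.
\end{equation*}
The expected size of $\alpha^{-1}(D)$ is at most $\eta M$, so we may fix
$(D,\sigma)$ for which $B=B_0\cup\alpha^{-1}(D)$ has size at most $\delta M$.
Put $\pi(\gamma)=(\sigma(\alpha(\gamma)),\sigma(\alpha(\gamma)))$. Given
$S,S'\in\mathcal{S}$, let $g=\sum_{i\in S}L^i$. If
$\gamma\in\pi^{-1}(S\times S')\setminus B$, then adding $g$ to $\gamma$ causes
no carry and no reduction modulo $M$. Thus
$\alpha(\gamma+g)=\alpha(\gamma)+1_S\in D$, and $\gamma+g\in B$.

Now let $\Gamma=(\Z/p\Z)^{\mathcal{S}\times\mathcal{S}}$, with coordinates
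$\gamma_{S,S'}\in\{0,\ldots,p-1\}$. Define
$\alpha,\beta:\Gamma\rightarrow\Z^{\Omega}$ by
\begin{equation*}
\alpha(\gamma)=\sum_{(S,S')}\gamma_{S,S'}1_S,\qquad
\beta(\gamma)=\sum_{(S,S'):\ \gamma_{S,S'}=0}1_{S'}.
\end{equation*}
The expected size of $B=\alpha^{-1}(D)\cup\beta^{-1}(D)$ is at most
$2\eta|\Gamma|$, so we may fix $(D,\sigma)$ with $|B|\leq\delta|\Gamma|$. Put
$\pi(\gamma)=(\sigma(\alpha(\gamma)),\sigma(\beta(\gamma)))$. Given
$S,S'\in\mathcal{S}$, let $g$ be the unit vector with index $(S,S')$, and let
$\gamma\in\pi^{-1}(S\times S')\setminus B$. If $\gamma_{S,S'}<p-1$, then
\begin{equation*}
\alpha(\gamma+g)=\alpha(\gamma)+1_S\in D.
\end{equation*}
If $\gamma_{S,S'}=p-1$, then
\begin{equation*}
\beta(\gamma+g)=\beta(\gamma)+1_{S'}\in D.
\end{equation*}
In both cases $\gamma+g\in B$. $\square$

\bigskip

The next lemma supplies the guesses.

\begin{lemma}
\label{guess}There are a partition of the positive integers into consecutive
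finite intervals $I_1,I_2,\ldots$ and a family $\mathcal{F}$ of at most $\half$
zero-one sequences with the following property. For every zero-one sequence $a$
there is $f\in\mathcal{F}$ that agrees with $a$ at some point of each $I_m$.
\end{lemma}

\noindent\textbf{Proof. }Take $b$ and a cover of $\prod_m[b(m)]$ by $\half$
slaloms with $|S_m|\leq b(m)/2$. Let $|I_m|=b(m)$ and fix surjections
$\varphi_m:\{0,1\}^{I_m}\rightarrow\lbrack b(m)]$. For each slalom $\prod_mS_m$
of the cover, choose $v_m\in\{0,1\}^{I_m}$ with $\varphi_m(v_m)\notin S_m$, and
put into $\mathcal{F}$ the sequence $f$ that equals $1-v_m$ on $I_m$. If this
slalom contains $(\varphi_m(a|_{I_m}))_m$, then $a|_{I_m}\neq v_m$ for every
$m$. So $a$ agrees with $f$ somewhere on every $I_m$. $\square$

\begin{theorem}
\label{upper}If $G$ is an infinite profinite group or $G=\R$, then
$\cov(G)\leq\half$.
\end{theorem}

\noindent\textbf{Proof. }Fix $b$ with $c(b,b/2)=\half$, and take $(I_m)$ and
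$\mathcal{F}$ from Lemma \ref{guess}. Below we choose, by recursion, numbers
$\delta_n>0$ and finite groups $\Gamma_n$. Once $\delta_n$ is chosen, we let
$\eps_n$ be given by Theorem \ref{finite}, we let $J_n$ be the next interval of
positive integers, so long that $2^{-|J_n|}\leq\eps_n$, and we put
$\Omega_n=\prod_{j\in J_n}[b(j)]$. We then take $\Gamma_n$ non-trivial and
large enough for Theorem \ref{finite} to give $B_n\subseteq\Gamma_n$ and
$\pi_n:\Gamma_n\rightarrow\Omega_n\times\Omega_n$.

Whatever the choices, the $J_n$ partition the positive integers. By grouping
coordinates and taking pairs of slaloms, we can cover
$\prod_n(\Omega_n\times\Omega_n)$ by a family $\mathcal{C}$ of at most $\half$
slaloms $\prod_n(S_n\times S_n')$ with $|S_n|,|S_n'|\leq\eps_n|\Omega_n|$. To
such a slalom and to $f\in\mathcal{F}$ we assign a sequence $u_n\in\Gamma_n$.
If $f(n)=0$, then $u_n$ is the identity. If $f(n)=1$, then $u_n$ translates
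$\pi_n^{-1}(S_n\times S_n')\setminus B_n$ into $B_n$. We obtain at most $\half$
sequences $(u_n)$, and we claim that
\begin{equation}
\begin{array}{l}
\text{for every }(d_n)\in\prod_n\Gamma_n\text{, one of them has the property}\\
\text{that each }I_m\text{ contains an }n\text{ with }u_nd_n\in B_n.
\end{array}
\label{key}
\end{equation}
Indeed, let $a(n)=0$ if $d_n\in B_n$ and $a(n)=1$ otherwise. Choose a slalom in
$\mathcal{C}$ containing $(\pi_n(d_n))_n$, and choose $f$ for $a$ by Lemma
\ref{guess}. Then $u_nd_n\in B_n$ whenever $f(n)=a(n)$.

Let $G$ be infinite and profinite, with normalized Haar measure $\mu$. Start
with $N_0=G$. Given $N_{n-1}$, of index $q_{n-1}$, put
$\delta_n=2^{-n}/q_{n-1}$ and $\Gamma_n=N_{n-1}/N_n$, where $N_n<N_{n-1}$ is an
open normal subgroup of $G$ of large enough index. Let
$\widetilde{B}_n\subseteq N_{n-1}$ be the preimage of $B_n$, and let $U_n$ be a
transversal of $N_n$ in $N_{n-1}$. Then $R_n=U_1\cdots U_{n-1}$ is a
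transversal of $N_{n-1}$ in $G$, where $R_1=\{1\}$. The set
$X_n=R_n\widetilde{B}_nR_n$ is a union of cosets of $N_n$, and
\begin{equation*}
\mu(X_n)\leq q_{n-1}^2\cdot\frac{\delta_n}{q_{n-1}}=2^{-n}.
\end{equation*}
Therefore
\begin{equation}
X=\bigcap_m\bigcup_{n\in I_m}X_n  \label{theset}
\end{equation}
is a compact nullset. For each of our sequences $(u_n)$, lift $u_n$ to
$\widetilde{u}_n\in U_n$ and pick $g$ in the intersection of the descending
compact sets $\widetilde{u}_1\cdots\widetilde{u}_nN_n$.

Let $y\in G$. For each $n$ write $y=\widetilde{d}_nr_n$ with
$\widetilde{d}_n\in N_{n-1}$ and $r_n\in R_n$, and let $d_n$ be the image of
$\widetilde{d}_n$ in $\Gamma_n$. Take $(u_n)$ as in (\ref{key}) and the
corresponding $g$. If $u_nd_n\in B_n$, then
\begin{equation*}
gy\in\widetilde{u}_1\cdots\widetilde{u}_{n-1}\,
(\widetilde{u}_n\widetilde{d}_nN_n)\,r_n\subseteq X_n.
\end{equation*}
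Hence $gy\in X$, and the sets $g^{-1}X$ cover $G$.

For $G=\R$, take $\delta_n=2^{-n-2}$ and $\Gamma_n=\Z/M_n\Z$, identified with
$\{0,\ldots,M_n-1\}$, and put $Q_n=M_1\cdots M_n$. Let $X_n$ be the
intersection of $[0,2]$ with the union of the intervals $[j/Q_n,(j+2)/Q_n]$,
where $j$ runs over the integers whose residue modulo $M_n$ is in $B_n$. Then
$X_n$ is compact and has measure at most $4\delta_n=2^{-n}$, so (\ref{theset})
again defines a compact nullset. To $(u_n)$ assign $g=\sum_nu_n/Q_n$. If
$y=\sum_nd_n/Q_n$ with $0\leq d_n<M_n$, then
\begin{equation*}
Q_n(g+y)\in M_n\Z+u_n+d_n+[0,2].
\end{equation*}
So $g+y\in X_n$ whenever $u_n+d_n\in B_n$ in $\Gamma_n$. By (\ref{key}), the
sets $X-g$ cover $[0,1]$, and their integer translates cover $\R$. $\square$

\bigskip

For the lower bounds we turn a cover by translates into a cover by slaloms. In
the Cantor group this can be read off from the description of closed nullsets
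by Bartoszy\'{n}ski and Shelah \cite{BS}. In a general group we use the
following substitute.

\begin{lemma}
\label{product}Let $V_0,V_1,\ldots$ be non-empty compact subsets of $G$, and
let $x_{n,j}\in G$ $(n\geq1$, $j\in\lbrack b(n)])$ satisfy
$V_nx_{n,j}\subseteq V_{n-1}$. Let $F_n$ be the set of all products
$x_{n-1,j_{n-1}}\cdots x_{1,j_1}$, with $F_1=\{1\}$. If $TX=G$, then
$\prod_n[b(n)]$ is covered by the slaloms $\prod_nS_n(s)$, where
$s\in T\cap V_0X^{-1}$ and
\begin{equation*}
S_n(s)=\{j\in\lbrack b(n)]\mid x_{n,j}\in V_n^{-1}sXF_n^{-1}\}.
\end{equation*}
\end{lemma}

\noindent\textbf{Proof. }Given $(j_n)$, the compact sets
$V_nx_{n,j_n}\cdots x_{1,j_1}$ are descending, so they have a common point
$g\in V_0$. Choose $s\in T$ with $g\in sX$. Then $s\in V_0X^{-1}$ and
$j_n\in S_n(s)$ for all $n$. $\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{exact}. }Let $\mu$ be a left Haar
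measure and suppose that $TX=G$ with $X$ a compact nullset. Obviously
$|T|\geq k(G)$. To see that $|T|\geq\half$, we construct the data of Lemma
\ref{product} by recursion, with every $V_n$ a compact neighbourhood of $1$.
Choose $V_0$ arbitrarily and put $K=V_0X^{-1}$.

Suppose that $V_{n-1}$ and $F_n$ are known. Take a compact neighbourhood $U$ of
$1$ with $UU\subseteq V_{n-1}$. The set $Y=XF_n^{-1}$ is a compact nullset. So
for each $t\in K$ there are an open set $W_t$ and an open neighbourhood $O_t$
of $1$ such that
\begin{equation*}
O_tO_ttY\subseteq W_t\quad\text{and}\quad\mu(W_t)<\mu(U)/4.
\end{equation*}
Choose a finite $K_0\subseteq K$ such that the sets $O_tt$ ($t\in K_0$) cover
$K$, and choose $V_n\subseteq U$ with $V_n^{-1}\subseteq O_t$ for all
$t\in K_0$. Then for each $s\in K$ the set $V_n^{-1}sY$ is contained in some
$W_t$ with $t\in K_0$. Apply the law of large numbers to independent
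Haar-random points of $U$. It gives $b(n)\geq2$ and points
$x_{n,1},\ldots,x_{n,b(n)}\in U$ such that, for each $t\in K_0$, we have
$x_{n,j}\in W_t$ for at most half of the indices $j$. This completes the
recursion. Now $|S_n(s)|\leq b(n)/2$ for all $s\in K$ and all $n$, so Lemma
\ref{product} yields $|T|\geq c(b,b/2)\geq\half$.

For the upper bound it is enough to cover one neighbourhood of $1$ by $\half$
translates of a compact nullset, since every compact set is covered by finitely
many translates of that neighbourhood. Here we follow the reduction in
\cite{ET}. By the Gleason--Yamabe theorem (see \cite{MZ}), $G$ has an open
subgroup $H$ with a compact normal subgroup $N$ such that $H/N$ is a Lie group.
If $H/N$ is discrete, then $N$ is an infinite compact open subgroup of $G$. By
the Peter--Weyl theorem, $N$ is then profinite or has a Lie quotient of
positive dimension. Thus $G$ has an open subgroup that either is infinite and
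profinite, or maps with compact kernel onto a Lie group $L$ of positive
dimension.

In the first case Theorem \ref{upper} applies. In the second case it suffices
to work in $L$, because the preimage of a compact nullset of $L$ is a compact
nullset. Write the Lie algebra of $L$ as $\R\xi\oplus\mathfrak{m}$ with
$\xi\neq0$, and put
\begin{equation*}
\Phi(t,v)=\exp(t\xi)\exp(v)\qquad(t\in\R,\ v\in\mathfrak{m}).
\end{equation*}
Let $Q$ be a compact neighbourhood of $0$ in $\mathfrak{m}$. By Theorem
\ref{upper} there is a compact nullset $C\subseteq\R$ with $T+C=\R$ and
$|T|\leq\half$. Since $\Phi$ is a smooth map between manifolds of equal
dimension, $X=\Phi(C\times Q)$ is a compact nullset. The union of the sets
$\exp(t\xi)X$ ($t\in T$) is $\Phi(\R\times Q)$. This is a neighbourhood of $1$,
as the derivative of $\Phi$ at $(0,0)$ is invertible. $\square$

\bigskip

It remains to prove Theorem \ref{size}. The construction uses a version of
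\cite[Theorem 4]{Ab} in which one of the random sets is much sparser than the
others.

\begin{lemma}
\label{random}For every $k\geq2$ there is $T_k\geq2$ such that the following
holds. If $\Gamma$ is a group of finite order $n\geq T_k$ and $j\in\lbrack k]$,
then there are $L_1,\ldots,L_k\subseteq\Gamma$ with
\begin{equation*}
|L_j|\leq n^{1/k}/k,\qquad|L_l|\leq n^{1-1/k^2}/k\quad(l\in\lbrack k]),
\end{equation*}
such that for all $y_1,\ldots,y_k\in\Gamma$ some $u\in\Gamma$ satisfies
$uy_l\in L_l$ for every $l$.
\end{lemma}

\noindent\textbf{Proof. }Put each element into $L_l$ independently with
probability $p_l$, where $p_j=n^{1/k-1}/(2k^2)$ and $p_l=n^{-1/k^2}/(2k^2)$ for
$l\neq j$. By Markov's inequality, the size bounds hold with probability at
least $1/2$. For fixed $y_1,\ldots,y_k$, the events that the various $u$ work
are independent, and each has probability
$\prod_lp_l=n^{1/k^2-1}(2k^2)^{-k}$. So the last requirement fails with
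probability at most
\begin{equation*}
n^k\exp\big(-n^{1/k^2}(2k^2)^{-k}\big),
\end{equation*}
which is less than $1/2$ for large $n$. $\square$

\begin{lemma}
\label{sparse}Let $b$ and $h$ be sequences of positive integers. In the setting
of Theorem \ref{size}, let $0=i_0<i_1<\ldots$ be such that the numbers
$Q_n=q_{i_n}$ satisfy
\begin{equation}
Q_n>\big(b(1)\cdots b(n)\,Q_{n-1}\big)^{h(n)+1}.  \label{growth}
\end{equation}
If $TX=G$ and $|XN_{i_n}/N_{i_n}|\leq Q_n^{1-2/(h(n)+1)}$ for all large $n$,
then $c(b,h)\leq\max\{|T|,\omega\}$.
\end{lemma}

\noindent\textbf{Proof. }We use Lemma \ref{product} with $V_n=N_{i_n}$,
choosing the points $x_{n,j}\in V_{n-1}$ by recursion. The set
$Z=XF_n^{-1}V_n$ has at most $Q_n$ left translates. If $n$ is large, a random
point of $V_{n-1}$ lies in a given one of them with probability at most
$Q_{n-1}|F_n|Q_n^{-2/(h(n)+1)}$. Choose $b(n)$ such points independently. The
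probability that some translate of $Z$ contains $h(n)+1$ of them is at most
\begin{equation*}
Q_n\big(b(n)Q_{n-1}|F_n|\big)^{h(n)+1}Q_n^{-2},
\end{equation*}
which is less than $1$ by (\ref{growth}). So we can arrange that
$|S_n(s)|\leq h(n)$ for all $s$ and all large $n$. Each of the resulting
slaloms is a finite union of slaloms that obey this bound for every $n$.
$\square$

\bigskip

\noindent\textbf{Proof of Theorem \ref{size}. }If $\dim X<1$, then there is an
integer $h\geq1$ such that $|XN_i/N_i|\leq q_i^{1-2/(h+1)}$ for infinitely many
$i$. Apply Lemma \ref{sparse} along such indices, with this constant $h$ and
$b(n)=2^n$. Identify $[2^n]$ with the zero-one strings of length $n$. A slalom
with $|S_n|\leq h$ contains the sequence of initial segments of at most $h$
infinite zero-one sequences. Hence $c(b,h)=2^{\omega}$, and the first assertion
follows.

Clearly c) implies b). Assume b) and let $b$ be arbitrary. Choose $(i_n)$
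satisfying (\ref{growth}) with $h=\mathrm{id}$, and put $\eps_i=2/(n+1)$ for
$i_{n-1}<i\leq i_n$. Lemma \ref{sparse} gives
$c(b,\mathrm{id})\leq\max\{\kappa,\omega\}$. As $\cid$ is uncountable, a)
follows.

Now assume a) and let $\eps_i\rightarrow0$. We construct indices
$0=i_0<i_1<\ldots$ and divide the positive integers into consecutive finite
intervals $E_2,E_3,\ldots$, where $E_k$ is in turn divided into non-empty
consecutive intervals $E_{k,1},\ldots,E_{k,k}$. For $m\in E_k$, let $i_m$ be
the least $i$ with $q_i\geq T_kq_{i_{m-1}}$. Write $H_m=N_{i_m}$ and
$\Gamma_m=H_{m-1}/H_m$. Put
\begin{equation*}
Q_{k,j}=|G:H_{\max E_{k,j}}|,\qquad Q_{k,j}'=|G:H_{\min E_{k,j}-1}|.
\end{equation*}
We make $E_{k,j}$ so long that $Q_{k,j}'\leq Q_{k,j}^{1/k}$. We also make
$E_{k,k}$ so long that
\begin{equation}
\eps_i\leq\frac{1}{2(k+1)^2}\quad\text{and}\quad
T_{k+1}\leq q_i^{1/(2(k+1)^2)}\qquad\text{for all }i\geq i_{\max E_k}.
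\label{long}
\end{equation}
For $m\in E_{k,j}$, let $L_{m,1},\ldots,L_{m,k}\subseteq\Gamma_m$ be given by
Lemma \ref{random} with this $k$ and $j$.

Fix a transversal of each $H_{m-1}$ in $G$. Write $x\in G$ as $x=dr$ with
$d\in H_{m-1}$ and $r$ in the transversal, and call
$d_m(x)=dH_m\in\Gamma_m$ the $m$-th digit of $x$. The coset $xH_m$ and the
first $m$ digits of $x$ determine each other. Left multiplication by an element
of $H_{m-1}$ multiplies the $m$-th digit on the left by the image of that
element. Let $X$ be the set of all $x\in G$ such that for every $k\geq2$ there
is $l\in\lbrack k]$ with
\begin{equation*}
d_m(x)\in L_{m,l}\quad\text{for all }m\in E_k.
\end{equation*}
This is a closed set.

For $m\in E_k$ we have $|XH_m/H_m|\leq q_{i_m}^{1-1/k^2}$, because the factors
$1/k$ in Lemma \ref{random} make up for the choices of $l$. If $k\geq3$ and
$i_{m-1}\leq i<i_m$, then $q_i<T_kq_{i_{m-1}}$. So by (\ref{long})
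\begin{equation*}
|XN_i/N_i|\leq T_k\,q_{i_{m-1}}^{1-1/k^2}\leq q_i^{1-1/(2k^2)}\leq
q_i^{1-\eps_i}.
\end{equation*}
Next, the points of $X$ that use $l=j$ on $E_k$ lie in at most
$Q_{k,j}'Q_{k,j}^{1/k}/k\leq Q_{k,j}^{2/k}/k$ cosets of the subgroup
$H_{\max E_{k,j}}$. For fixed $s>0$, the sum
$\sum_{j=1}^{k}Q_{k,j}^{2/k-s}/k$ tends to $0$ as $k\rightarrow\infty$. Hence
$X$ has Hausdorff dimension zero.

Finally, cover $\prod_{k\geq2}G/H_{\max E_k}$ by at most $\cid$ slaloms with
$1\leq|S_k|\leq k$. Fix one of them, and let $y_{k,1},\ldots,y_{k,k}\in G$
represent the cosets in $S_k$, with repetitions if necessary. Put $g_0=1$. For
$m\in E_k$, Lemma \ref{random} gives $g_m\in H_{m-1}g_{m-1}$ such that
$d_m(g_my_{k,l})\in L_{m,l}$ for all $l$. Take $g\in\bigcap_mH_mg_m$. Then
$gy\in X$ for every $y\in G$ whose sequence of cosets lies in the slalom. So at
most $\cid$ translates of $X$ cover $G$, and c) holds. $\square$

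\bigskip

\noindent\textbf{Remark. }It is natural to ask whether Theorem \ref{finite} has
a version with no exceptional set, that is, with a map
$\pi:\Gamma\rightarrow\Omega$ such that the whole of $\pi^{-1}(S)$ can be
translated into $B$ whenever $|S|\leq\eps|\Omega|$. We do not know the answer.
For Abelian $\Gamma$, such a map gives a strategy for a biased form of Levine's
hat game \cite{AFKK}. In this game each of $t$ players wears a stack of hats
indexed by $\Omega$, sees only the other stacks, and has to point to a black
hat of her own. Let every hat be white independently with probability $\eps/2$,
let $S_j$ be the set of white hats of player $j$, and let $g_S$ translate
$\pi^{-1}(S)$ into $B$. For large $\Omega$, with probability close to $1$ all
the $S_j$ have size at most $\eps|\Omega|$. The players agree on a random
$z\in\Gamma$, and player $j$ points to $\pi(z+\sum_{k\neq j}g_{S_k})$. They are
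then all right unless $z+\sum_kg_{S_k}\in B$. So they would win with
probability at least $1-\delta-o(1)$ for every $t$, whereas Levine conjectured
that, for unbiased hats, the winning probability tends to $0$ as $t$ grows.
Lemma \ref{guess} is what lets us avoid this question.

\end{document}
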